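\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand\RE{\mathbb{R}}
\newcommand\T{\mathcal{T}}
\newcommand\Po{\mathcal{P}}
\newcommand\Qo{\mathcal{Q}}
\newcommand\So{\mathcal{S}}
\newcommand\G{\mathcal{G}}
\newcommand\E{\mathcal{E}}
\newcommand\CC{\mathbb{C}}
\newcommand\Kh{\widehat K}
\newcommand\Ph{\widehat P}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\Real{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Underintegrated elements without hourglass control]{On the convergence
of underintegrated finite elements without hourglass control}
\author{Claude}
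\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze quadrilateral and hexahedral finite elements of degree $k$,
integrated with $k$ Gauss points per direction and used without hourglass
control. For diffusion on general shape regular meshes we show that the order
of convergence is $k$ in two dimensions and, in the worst case, exactly $k-1$
in three dimensions. When this order is positive there are no spurious
eigenvalues. The theory extends to plane elasticity and, under a fixed bound on
the distortion, to the $20$-node brick. The uniform strain brick, which passes
the patch test, is shown to converge on general meshes only if its hourglass
parameter is much larger than $h^2$.
\end{abstract}

\keywords{Reduced integration; Hourglass modes; Stabilization free methods;
Korn inequality; Discrete compactness; Eigenvalue problem}
\subjclass[2020]{65N30; 65N12; 65N25; 74S05}
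\maketitle

%=====================================================================
\section{Introduction}

This paper is concerned with finite elements of degree $k$ on quadrilaterals
and hexahedra whose matrices are computed with only $k$ Gauss points per
direction.

Underintegration of this kind is a standard tool in computational
mechanics~\cite{Hughes}. It produces element modes of zero energy, the
\emph{hourglass modes}, so that the classical theory of numerical
integration~\cite{Ciarlet} does not apply. At the lowest order these modes are
usually penalized, as in the uniform strain brick of Flanagan and
Belytschko~\cite{FB}. The penalty is closely related to the stabilization of the
virtual element method~\cite{CMRS,RS}. The $8$-node quadrilateral and the
$20$-node brick, on the other hand, are commonly used with no penalty at all.

Whether the unpenalized methods converge is an old question, and the available
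answers are partial. Girault~\cite{Girault74,Girault76} proved first order
convergence of the one-point quadrilateral for scalar equations. This element is
closely related to the nonconforming element of~\cite{PS} and to discrete
duality finite volumes~\cite{DO}, for which a Korn inequality is
known~\cite{Krell}. Higher degrees were studied by Zl\'amal~\cite{Zlamal} and by
Lesaint and Zl\'amal~\cite{LZ}, for scalar equations on strongly regular meshes.
Jacquotte and Oden~\cite{JO,JOreport} investigated hourglass instabilities in
diffusion and elasticity, with a convergence proof for a scalar problem on
uniform meshes. More recent work removes the stabilization by enlarging the
projection space, which changes the element (see, e.g., \cite{BBM}), or removes
it from the mass matrix only~\cite{ABDG,BGG}. To our knowledge, the following
questions have remained open.
\begin{enumerate}[(a)]
\item Do underintegrated elements of arbitrary degree converge on general
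quadrilateral and hexahedral meshes, and at which rate?
\item Are the underintegrated quadratic elements of elasticity uniformly stable
on distorted meshes?
\item Is the hourglass penalty of the uniform strain brick needed for the
convergence of the stresses, and how small can it be?
\end{enumerate}

Our aim is to answer these questions for Dirichlet boundary conditions.
Question~(a) is settled for diffusion, including the eigenvalue problem
(Theorems~\ref{th:error}, \ref{th:spectral} and~\ref{th:sharp}). In plane
elasticity, (a) and (b) are settled for every degree and every regular mesh. For
the $20$-node brick we prove stability when the distortion is below a constant
that does not depend on the mesh size (Theorem~\ref{th:korn}); larger
distortions remain open. Question~(c) is settled for both diffusion and
elasticity: the threshold is $h^2$ (Proposition~\ref{pr:kappa} and
Theorem~\ref{th:FB}). Thus the uniform strain brick provides an example, in the
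spirit of~\cite{Stummel}, of a method that passes the patch test, has a
nonsingular stiffness matrix, and does not converge.

The positive results rest on the fact that the Gauss rule is exact when a
discrete gradient is tested against a Raviart--Thomas field. A similar duality
is known for Crouzeix--Raviart elements~\cite{BW}. The technique of using
exactness on a subspace in place of a norm equivalence, within a discrete
compactness argument~\cite{Kikuchi}, appears in~\cite[Section~6]{ABDG} for a
mass matrix on triangles. The Korn inequality relies on an estimate of the
quadrature error for a null Lagrangian; related questions in finite elasticity
are considered in~\cite{Mortis}.

Section~\ref{sec:prelim} fixes the notation, and Sections~\ref{sec:cont}
and~\ref{sec:disc} present the continuous and the discrete problems.
Convergence is proved in Section~\ref{sec:conv} under a discrete Korn
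inequality, which is trivial for diffusion and is established for elasticity in
Section~\ref{sec:korn}. Section~\ref{sec:counter} contains the counterexamples.

%=====================================================================
\section{Function spaces, meshes and preliminaries}
\label{sec:prelim}

Let $\Omega\subset\RE^d$, $d=2,3$, be a bounded Lipschitz polytope. We write
$\|\cdot\|_{s,D}$ and $|\cdot|_{s,D}$ for the norm and seminorm of $H^s(D)$, and
omit $D$ when $D=\Omega$. The $L^2(\Omega)$ product is $(\cdot,\cdot)$. The
spaces $\Po_k$ and $\Qo_k$ consist of the polynomials of total degree at most
$k$ and of degree at most $k$ in each variable, with $\Po_{-1}=\{0\}$. The
Legendre polynomial of degree $k$ is $L_k$.

We consider conforming meshes $\T_h$ of $\Omega$ whose elements are images
$K=F_K(\Kh)$ of $\Kh=[-1,1]^d$ under bijective maps $F_K\in\Qo_1^d$. We set
$h_K:=\max_{\Kh}|DF_K|$ and $h:=\max_Kh_K$. All meshes are \emph{regular}: for a
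fixed $\rho>0$,
\[
J_K:=\det DF_K\ge\rho h_K^d\quad\text{in }\Kh,\qquad\forall K\in\T_h.
\]
Nothing is assumed on the topology or the grading of the mesh, and faces need
not be planar. In Sections~\ref{sec:prelim}--\ref{sec:korn}, the generic
constants $c,C>0$ depend only on $\Omega$, $\rho$, $k$, the material constants
and the constant in Definition~\ref{def:DKI}.

We write $\hat v=v\circ F_K$ and often drop the index $K$. The symbol
$\partial_i$ always denotes the derivative with respect to the \emph{reference}
variable $\xi_i$, while $\nabla$ and $\Div$ act on the physical variables. In
three dimensions, a triple of directions $(i,j,l)$ is a cyclic permutation of
$(1,2,3)$. Distortion is measured by
\[
\delta:=\max_K\max_{\Kh}\frac{|D^2F_K|}{h_K},\qquad
\theta:=\max_K\max_{\Kh}\max_{(i,j,l)}
\frac{|\partial_i\partial_jF_K\times\partial_i\partial_lF_K|}{h_K^2},
\]
with the convention that $\theta:=0$ if $d=2$. We always have
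$\theta\le C\delta^2\le C$, and $\delta=0$ if all maps $F_K$ are affine.
Performing $n$ uniform subdivisions of a regular mesh preserves $\rho$ and gives
$\delta\le C2^{-n}$.

The Poincar\'e inequality holds on $K$ with constant $Ch_K$, by a change of
variables. Hence, for $w\in H^r(K)$, the polynomial $q\in\Po_{r-1}$ whose
derivatives of order less than $r$ have the same mean values as those of $w$
satisfies
\begin{equation}
\label{eq:BH}
|w-q|_{s,K}\le Ch_K^{r-s}|w|_{r,K}\quad(0\le s\le r),\qquad
|q|_{r-1,K}\le|w|_{r-1,K}.
\end{equation}

Fix $k\ge1$ and let $\G$ be the Gauss rule on $\Kh$ with $k$ points per
direction. It is exact on $\Qo_{2k-1}$. For piecewise continuous functions we
put
\[
(v,w)_h:=\sum_{K\in\T_h}\G(J_K\,\hat v\cdot\hat w),\qquad
|v|_h^2:=(v,v)_h.
\]
Let $W_h$ be the space of discontinuous functions with $\hat w\in\Qo_{k-1}$ on
each element, and let $\Pi v\in W_h$ interpolate $v$ at the Gauss points. These
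definitions apply componentwise. The operator $\Pi$ reproduces piecewise
$\Po_{k-1}$ functions, and
\begin{equation}
\label{eq:equiv}
(v,w)_h=(\Pi v,\Pi w)_h,\qquad c\|\Pi v\|_0\le|v|_h\le C\|\Pi v\|_0.
\end{equation}

\begin{lemma}
\label{le:quad}
For $g,w\in W_h$ and every piecewise $\Po_{k-2}$ function $q$,
\[
|(g,w)-(g,w)_h|\le C\theta\|g-q\|_0\|w\|_0.
\]
\end{lemma}

\begin{proof}
If $d=2$, then $J\in\Qo_1$ and the rule is exact. If $d=3$, then $J\in\Qo_2$ and
$\partial_i^2J=2\,\partial_iF\cdot(\partial_i\partial_jF\times
\partial_i\partial_lF)$. Thus $J=J_0+J_1$ with $J_0\in\Qo_1$ and
$|J_1|\le C\theta h_K^3$. Both $J\hat q\hat w$ and $J_0(\hat g-\hat q)\hat w$
belong to $\Qo_{2k-1}$. The remaining term $J_1(\hat g-\hat q)\hat w$ gives the
stated bound.
\end{proof}

%=====================================================================
\section{The continuous problem}
\label{sec:cont}

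We treat two models at once. In \emph{diffusion} the unknown is scalar,
$\E v:=\nabla v$, and $\CC$ is the identity. In \emph{elasticity} the unknown
takes values in $\RE^d$ and
\[
\E v:=\tfrac12(\nabla v+\nabla v^\top),\qquad
\CC\tau:=2\mu_L\tau+\lambda_L(\tr\tau)I,
\]
with fixed Lam\'e constants $\mu_L>0$, $\lambda_L\ge0$. In both cases we call
$\sigma:=\CC\E u$ the stress, and we set
\[
a(u,v):=(\CC\E u,\E v)=(\CC\E u,\nabla v).
\]
The space $V$ is $H^1_0(\Omega)$ or $H^1_0(\Omega)^d$.

The source problem consists in finding $u$, with prescribed boundary values,
such that
\begin{equation}
\label{eq:source}
a(u,v)=(f,v)\qquad\forall v\in V,
\end{equation}
where $f$ is given in $L^2(\Omega)$. The eigenvalue problem consists in finding
$\lambda\in\RE$ and $u\in V\setminus\{0\}$ such that
\begin{equation}
\label{eq:eig}
a(u,v)=\lambda(u,v)\qquad\forall v\in V.
\end{equation}
Its eigenvalues, repeated according to multiplicity, are denoted by
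$0<\lambda_1\le\lambda_2\le\cdots$.

%=====================================================================
\section{The underintegrated discretization}
\label{sec:disc}

\subsection{The discrete variational formulation}

The reference space $\Ph$ is either $\Qo_k$, with $k\ge1$, or the serendipity
space $\So_2$, with $k=2$. The latter consists of the polynomials
\begin{equation}
\label{eq:S2}
\hat v=\hat v_0+\sum_{i=1}^dL_2(\xi_i)\,p_i,\qquad
\hat v_0,\,p_i\in\Qo_1,\quad p_i\text{ independent of }\xi_i,
\end{equation}
and gives the $8$-node quadrilateral and the $20$-node brick. Let $V_h$ be the
space of those $v\in V$ for which the components of $\hat v$ belong to $\Ph$ on
every element. We denote by $I_h$ the usual Lagrange interpolant, without
boundary conditions.

With $a_h(u,v):=(\CC\E u,\E v)_h$, the discrete source problem is to find
$u_h\in I_hu+V_h$ such that
\begin{equation}
\label{eq:sourceh}
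a_h(u_h,v)=(f,\Pi v)\qquad\forall v\in V_h.
\end{equation}
Only the boundary values of $u$ enter this problem; when they vanish, we seek
$u_h\in V_h$. The discrete eigenvalue problem is
\begin{equation}
\label{eq:eigh}
a_h(u_h,v)=\lambda_h(u_h,v)_h\qquad\forall v\in V_h,
\end{equation}
with $u_h\in V_h$ and $|u_h|_h\ne0$. Neither form is stabilized.

For $\Ph=\Qo_k$ the gradient of $L_k(\xi_1)L_k(\xi_2)$ vanishes at all Gauss
points. We therefore do not try to control $u_h$ itself, and measure the error
through $\Pi u_h$ and $\Pi\nabla u_h$. The only stability property that we need
is the following one.

\begin{definition}[Discrete Korn inequality, DKI]
\label{def:DKI}
A family of discretizations satisfies the DKI if there is a constant $C$,
independent of the mesh, such that
\[
|\nabla v|_h\le C|\E v|_h\qquad\forall v\in V_h.
\]
\end{definition}

For diffusion the DKI always holds.

\subsection{Duality with Raviart--Thomas elements}

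We recall the Raviart--Thomas interpolant~\cite[Chapter~2]{BBF}. For
$\tau\in H^1(\Omega)^d$, let $\check\tau:=\adj(DF)\,\hat\tau$ be its Piola
transform on an element. Then
\[
J\,\hat\tau\cdot\widehat{\nabla v}=\sum_i\check\tau_i\,\partial_i\hat v,
\qquad J\,\widehat{\Div\tau}=\sum_i\partial_i\check\tau_i.
\]
In one variable, let $\pi$ be the $L^2$ projection onto $\Po_{k-1}$, and let
$\iota$ be the projection onto $\Po_k$ that preserves the values at $\pm1$ and
the moments against $\Po_{k-2}$. The interpolant $R_h\tau$ is the field whose
Piola transform $\widehat R\check\tau$ is obtained by applying to
$\check\tau_i$ the operator $\iota$ in the variable $\xi_i$ and $\pi$ in the
other variables.

The operator $\widehat R$ is bounded on $H^1(\Kh)^d$, and $R_h\tau$ belongs to
$H(\Div;\Omega)$. The reference divergence of $\widehat R\check\tau$ is the
$L^2(\Kh)$ projection onto $\Qo_{k-1}$ of the reference divergence of
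$\check\tau$. Scaling gives
\begin{equation}
\label{eq:Rstab}
\|\Pi R_h\tau\|_{0,K}\le C(\|\tau\|_{0,K}+h_K|\tau|_{1,K}).
\end{equation}
For matrix valued fields, $R_h$ and $\Div$ act row by row.

\begin{proposition}
\label{pr:dual}
For all $\tau$ with components in $H^1(\Omega)$ and all $v\in V_h$,
\begin{equation}
\label{eq:dual}
(R_h\tau,\nabla v)_h=-(\Div\tau,\Pi v).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to consider scalar $v$. Each product
$(\widehat R\check\tau)_i\,\partial_i\hat v$ belongs to $\Qo_{2k-1}$, so that
\[
(R_h\tau,\nabla v)_h=(R_h\tau,\nabla v)=-(\Div R_h\tau,v)
=-\sum_K\int_{\Kh}\sum_i\partial_i(\widehat R\check\tau)_i\;\hat v.
\]
The reference divergence in the last integral lies in $\Qo_{k-1}$. By the
exactness of $\G$, we may replace $\hat v$ by $\widehat{\Pi v}\in\Qo_{k-1}$. The
projection property then allows us to replace $\widehat R\check\tau$ by
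$\check\tau$.
\end{proof}

\begin{proposition}
\label{pr:poincare}
For all $v\in V_h$ we have $\|\Pi v\|_0\le C|\nabla v|_h$. If the DKI holds,
then~\eqref{eq:sourceh} has a solution, and $\Pi u_h$ and $\Pi\nabla u_h$ are
uniquely determined.
\end{proposition}

\begin{proof}
Fix a ball $B\supset\overline\Omega$. Given $g\in L^2(\Omega)$, extended by
zero, let $\phi\in H^1_0(B)$ solve $-\Delta\phi=g$ and put
$\tau_g:=\nabla\phi$. Then $\|\tau_g\|_1\le C\|g\|_0$, and
\eqref{eq:Rstab}--\eqref{eq:dual} yield
\begin{equation}
\label{eq:key}
|(g,\Pi v)|\le C(\|\tau_g\|_0+h\|g\|_0)\,|\nabla v|_h.
\end{equation}
The choice $g=\Pi v$ gives the inequality. Under the DKI, the kernel of $a_h$ in
$V_h$ is
\[
Z_h:=\{v\in V_h:|\nabla v|_h=0\}.
\]
On $Z_h$ we have $\Pi v=0$ and $a_h(I_hu,v)=0$, which proves the second
statement.
\end{proof}

In particular, under the DKI both forms in~\eqref{eq:eigh} are defined on
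$V_h/Z_h$, where $a_h$ is a scalar product. The finite eigenvalues of this pencil
are denoted by $0<\lambda_{1,h}\le\lambda_{2,h}\le\cdots$.

%=====================================================================
\section{Convergence analysis and spectral approximation}
\label{sec:conv}

\subsection{Approximation properties}

Raviart--Thomas elements lose accuracy on general meshes~\cite{ABF2,FGM}. The
next lemma shows that, at the Gauss points, the loss is governed by $\theta$
alone.

\begin{lemma}
\label{le:RT}
For $\tau\in H^k(\Omega)^d$,
\[
\|\tau-\Pi R_h\tau\|_0\le C\big(h^k|\tau|_k+\theta h^{k-1}|\tau|_{k-1}\big).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:BH} and~\eqref{eq:Rstab}, it is enough to show that
\[
\|\Pi(q-R_hq)\|_{0,K}\le C\theta h_K^{k-1}|q|_{k-1,K}
\qquad\forall q\in\Po_{k-1}^d.
\]
If $d=2$, then $\check q_i$ has degree at most $k$ in $\xi_i$ and at most $k-1$
in the other variable. Hence $R_hq=q$.

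If $d=3$, then $\check q_i=(\partial_jF\times\partial_lF)\cdot\hat q$ has degree
at most $k+1$ in $\xi_i$ and at most $k$ in $\xi_j$ and $\xi_l$. On $\Po_k$ the
projection $\pi$ subtracts a multiple of $L_k$, so it does not change the values
at the Gauss nodes. Therefore, at the Gauss points,
\begin{equation}
\label{eq:defect}
(\check q-\widehat R\check q)_i=\omega(\xi_i)\,t_i,\qquad
t_i:=(\partial_i\partial_jF\times\partial_i\partial_lF)\cdot
q^{\rm top}(\partial_iF).
\end{equation}
Here $\omega:=\xi^{k+1}-\iota(\xi^{k+1})$, the polynomial $q^{\rm top}$ is the
homogeneous part of $q$ of degree $k-1$, and $t_i$ is the coefficient of
$\xi_i^{k+1}$ in $\check q_i$. Since $|t_i|\le C\theta h_K^{k+1}|D^{k-1}q|$, the
claim follows by scaling.
\end{proof}

We set
\[
\eta_h:=h^k+\theta h^{k-1}\quad\text{if }\Ph=\Qo_k,\qquad
\eta_h:=h^2+\delta h\quad\text{if }\Ph=\So_2.
\]
The term $\delta h$ accounts for the known loss of accuracy of serendipity
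spaces~\cite{ABF1} and is present with exact integration as well.

\begin{lemma}
\label{le:interp}
For $u\in H^{k+1}(\Omega)$,
\[
\|u-\Pi I_hu\|_0+\|\nabla u-\Pi\nabla I_hu\|_0+|u-I_hu|_1
\le C\eta_h\|u\|_{k+1}.
\]
\end{lemma}

\begin{proof}
Scaling and the embedding $H^2(\Kh)\subset C^0(\Kh)$ give, for $r\in H^2(K)$,
\[
\|\Pi I_hr\|_{0,K}+h_K\|\Pi\nabla I_hr\|_{0,K}+h_K|I_hr|_{1,K}
\le C\sum_{s=0}^2h_K^s|r|_{s,K}.
\]
The operator $\Pi I_h$ reproduces $\Po_{k-1}$, so that~\eqref{eq:BH} bounds the
first term of the statement. For the other two, write $u=q+r$ on $K$, with
$q\in\Po_k$ as in~\eqref{eq:BH}. The contribution of $r$ is at most
$Ch_K^k|u|_{k+1,K}$, and $\Pi\nabla q=\nabla q$. If $\Ph=\Qo_k$, then $I_hq=q$
and we are done.

If $\Ph=\So_2$, let $q_2$ be the homogeneous quadratic part of $q$. Then
$\hat q$ is the sum of an element of $\Qo_1$ and of $q_2(F(\xi)-F(0))$. The
latter differs from $q_2(DF(0)\xi)\in\Po_2\subset\So_2$ by a polynomial of
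bounded degree and of size $C\delta h_K^2|D^2q|$. Hence
$|\nabla(q-I_hq)|\le C\delta h_K|D^2q|$ on $K$.
\end{proof}

\subsection{Error estimates}

\begin{theorem}
\label{th:error}
Assume the DKI, and let the solution of~\eqref{eq:source} belong to
$H^{k+1}(\Omega)$. Then every solution of~\eqref{eq:sourceh} satisfies
\[
\|u-\Pi u_h\|_0+\|\nabla u-\Pi\nabla u_h\|_0\le C\eta_h\|u\|_{k+1}.
\]
In particular, for diffusion and $\Ph=\Qo_k$, the order is $k$ on all regular
quadrilateral meshes and at least $k-1$ on all regular hexahedral meshes. It is
$k$ on hexahedral meshes with $\delta=O(h^{1/2})$.
\end{theorem}

\begin{proof}
Let $e:=u_h-I_hu\in V_h$. Since $f=-\Div\sigma$, Proposition~\ref{pr:dual} gives
\[
a_h(e,e)=(f,\Pi e)-a_h(I_hu,e)=(R_h\sigma-\CC\E I_hu,\nabla e)_h.
\]
By the DKI, \eqref{eq:equiv} and Lemmas~\ref{le:RT} and~\ref{le:interp},
\begin{equation}
\label{eq:e}
|\nabla e|_h\le C\big(\|\Pi R_h\sigma-\sigma\|_0
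+\|\nabla u-\Pi\nabla I_hu\|_0\big)\le C\eta_h\|u\|_{k+1}.
\end{equation}
Proposition~\ref{pr:poincare} gives the same bound for $\|\Pi e\|_0$, and we
conclude with Lemma~\ref{le:interp}.
\end{proof}

\begin{remark}
The load may also be computed as $(f,v)_h$. Indeed, for $f\in H^{k+1}(\Omega)$,
Lemma~\ref{le:quad} with $g=\Pi f$ yields
\[
|(f,\Pi v)-(f,v)_h|\le C(h^k+\theta h^{k-1})\|f\|_{k+1}\|\Pi v\|_0,
\]
and this term is absorbed in the proof above.
\end{remark}

\subsection{Discrete compactness}

In the rest of this section we consider a sequence of regular meshes such that
\begin{equation}
\label{eq:seq}
h\to0\qquad\text{and}\qquad\theta h^{k-1}\to0.
\end{equation}
The second condition follows from the first unless $d=3$ and $k=1$. If
$g_h\in W_h$ converges strongly to $g$ and $w_h\in W_h$ converges weakly to $w$
in $L^2(\Omega)$, then
\begin{equation}
\label{eq:limit}
(g_h,w_h)_h\to(g,w).
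\end{equation}
This follows from Lemma~\ref{le:quad}, where we take $q=0$ if $k=1$, and the
elementwise mean of $g$ if $k\ge2$.

\begin{proposition}
\label{pr:DCP}
Assume~\eqref{eq:seq}, and let $v_h\in V_h$ satisfy $|\nabla v_h|_h\le C$. Then
there are a subsequence and $v\in V$ such that $\Pi v_h\to v$ strongly and
$\Pi\nabla v_h\rightharpoonup\nabla v$ weakly in $L^2(\Omega)$. Moreover,
$a_h(v_h,I_h\varphi)\to a(v,\varphi)$ for all $\varphi\in C_c^\infty(\Omega)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:poincare} we may assume that $\Pi v_h\rightharpoonup v$
and $\Pi\nabla v_h\rightharpoonup G$. Put $g_h:=\Pi v_h-v$. The map
$g\mapsto\tau_g$ is compact in $L^2(\Omega)$, so that $\|\tau_{g_h}\|_0\to0$.
By~\eqref{eq:key},
\[
\|g_h\|_0^2=(g_h,\Pi v_h)-(g_h,v)\to0.
\]
Next, let $\tau$ be smooth on $\RE^d$. Lemma~\ref{le:RT} and~\eqref{eq:limit}
allow us to pass to the limit in~\eqref{eq:dual}, which gives
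$(\tau,G)=-(\Div\tau,v)$. Hence the extension of $v$ by zero is in $H^1(\RE^d)$,
that is, $v\in V$, and $G=\nabla v$. The last statement follows from
Lemma~\ref{le:interp} and~\eqref{eq:limit}.
\end{proof}

\subsection{Uniform convergence and eigenvalues}

No regularity of the solutions is required in the next theorem.

\begin{theorem}
\label{th:spectral}
Assume the DKI and~\eqref{eq:seq}.
\begin{enumerate}[(i)]
\item For homogeneous boundary values, the solutions of~\eqref{eq:source}
and~\eqref{eq:sourceh} satisfy
\[
\sup_{\|f\|_0\le1}\big(\|u-\Pi u_h\|_0+\|\nabla u-\Pi\nabla u_h\|_0\big)\to0.
\]
\item For every $j$ we have $\lambda_{j,h}\to\lambda_j$. If $u_{j,h}$ are
corresponding eigenfunctions with $|u_{j,h}|_h=1$, then every subsequence of
$\Pi u_{j,h}$ has a further subsequence that converges in $L^2(\Omega)$ to a
normalized eigenfunction for $\lambda_j$.
\end{enumerate}
\end{theorem}

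\begin{proof}
(i) The continuous solution operator is compact from $L^2(\Omega)$ to $V$. It is
therefore enough to consider data $f_h\rightharpoonup f$ and to show that the
discrete solutions $u_h$ with data $f_h$ converge, in the above sense, to the
solution $u$ with datum $f$.

By the DKI and Proposition~\ref{pr:poincare}, $|\nabla u_h|_h\le C$. Testing
with $I_h\varphi$, we see that every limit provided by
Proposition~\ref{pr:DCP} is equal to $u$. Consequently $\Pi u_h\to u$ and
\[
a_h(u_h,u_h)=(f_h,\Pi u_h)\to(f,u)=a(u,u).
\]
It follows that $a_h(u_h-I_h\varphi,u_h-I_h\varphi)\to a(u-\varphi,u-\varphi)$
for all $\varphi\in C_c^\infty(\Omega)$. The DKI then gives
$\limsup\|\Pi\nabla u_h-\nabla\varphi\|_0\le C\|u-\varphi\|_1$, and we let
$\varphi\to u$.

(ii) Given $\epsilon>0$, choose a $j$-dimensional space
$U\subset C_c^\infty(\Omega)$ on which the Rayleigh quotient is at most
$\lambda_j+\epsilon$. By Lemma~\ref{le:interp} and~\eqref{eq:limit}, the matrices
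of the discrete forms on $I_hU$ converge to those of the continuous forms on
$U$. By the min-max principle, $\lambda_{j,h}$ exists for small $h$ and
$\limsup\lambda_{j,h}\le\lambda_j$.

Now take the first $j$ discrete eigenfunctions, orthonormal for
$(\cdot,\cdot)_h$. Proposition~\ref{pr:DCP} applies to them. From any
subsequence we can extract one along which $\lambda_{i,h}\to\mu_i$ and
$\Pi u_{i,h}\to u_i\in V$ for $i\le j$. By~\eqref{eq:limit}, the $u_i$ are
orthonormal in $L^2(\Omega)$ and $a(u_i,\varphi)=\mu_i(u_i,\varphi)$ for all
$\varphi\in C_c^\infty(\Omega)$. Thus~\eqref{eq:eig} has $j$ orthonormal
eigenfunctions with eigenvalues at most $\mu_j$, whence $\mu_j\ge\lambda_j$.
\end{proof}

\begin{remark}
It is essential that the mass matrix be underintegrated too. Consider diffusion
with $k=1$ on the uniform $N\times N$ mesh of the unit square, and use the exact
mass matrix. The discrete sine functions are eigenvectors. The one with
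frequencies $(N-1,N-1)$ has an eigenvalue tending to $18\pi^2$, so that this
simple eigenvalue is approximated twice.
\end{remark}

%=====================================================================
\section{The discrete Korn inequality}
\label{sec:korn}

We now turn to elasticity. For a matrix $M$ let
$\mathcal N(M):=\frac12\big((\tr M)^2-\tr(M^2)\big)$. We have the pointwise
identity
\begin{equation}
\label{eq:kornid}
|\nabla v|^2=2|\E v|^2-(\Div v)^2+2\mathcal N(\nabla v),
\end{equation}
and $\int_\Omega\mathcal N(\nabla v)=0$ for $v\in V$. The question is how much
of this cancellation survives underintegration. In three dimensions the
quadrature error on one element is not small, even on a cube. However, its
leading part is a sum of face terms that cancel between neighbors.

\begin{proposition}
\label{pr:null}
Let $v\in V_h$. If $d=2$, then $(\mathcal N(\nabla v),1)_h=0$. If $d=3$, then
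\[
|(\mathcal N(\nabla v),1)_h|\le C\delta|v|_1^2.
\]
\end{proposition}

\begin{proof}
Put $n:=J\,\mathcal N(\nabla v)\circ F$ on each element, and let
$\mathcal R(g):=\G(g)-\int_{\Kh}g$. Then
$(\mathcal N(\nabla v),1)_h=\sum_K\mathcal R(n)$. If $d=2$, then
$n=\det(\partial_1\hat v,\partial_2\hat v)\in\Qo_{2k-1}$ and $\mathcal R(n)=0$.

Let $d=3$. Since $n$ is the coefficient of $t^2$ in $\det(DF+tD\hat v)$,
\[
n=\sum_{(i,j,l)}\partial_iF\cdot(\partial_j\hat v\times\partial_l\hat v).
\]
In what follows, $O_K$ denotes a quantity bounded by $C\delta|v|_{1,K}^2$.
Replacing $\partial_iF$ by $a_i:=\partial_iF(0)$ changes $\mathcal R(n)$ by
$O_K$.

Let $p_i(\xi_j,\xi_l)$ be the coefficient of $L_k(\xi_i)$ in the Legendre
expansion of $\hat v$ with respect to $\xi_i$. Then
\[
\partial_j\hat v\times\partial_l\hat v
-L_k(\xi_i)^2\,\partial_jp_i\times\partial_lp_i\in\Qo_{2k-1}^3.
\]
As $L_k$ vanishes at the Gauss nodes and $\int_{-1}^1L_k^2=2/(2k+1)$, we obtain
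\begin{equation}
\label{eq:Rn}
\mathcal R(n)=-\frac1{2k+1}\sum_{(i,j,l)}a_i\cdot
\int_{[-1,1]^2}2\,\partial_jp_i\times\partial_lp_i+O_K.
\end{equation}

Let $S$ be a face of $K$. Let $X(s,t)$, $(s,t)\in[-1,1]^2$, be a bilinear
parametrization of $S$ for which $X_s\times X_t$ points out of $K$. Denote by
$p(t)$ the coefficient of $L_k(s)$ in $v\circ X$, and by $r(s)$ the coefficient
of $L_k(t)$. Define
\[
B_{K,S}:=X_s(0,0)\cdot\int_{-1}^1p\times p'\,dt
-X_t(0,0)\cdot\int_{-1}^1r\times r'\,ds.
\]
This expression changes sign under $s\mapsto-s$ and under $s\leftrightarrow t$,
and these two maps generate the symmetries of the square. Hence $B_{K,S}$
depends only on the trace of $v$ and on the oriented face. It has opposite values
for the two elements sharing an interior face, and it vanishes on boundary
faces.

We now integrate the identity
\[
2\,\partial_jp_i\times\partial_lp_i
=\partial_j(p_i\times\partial_lp_i)-\partial_l(p_i\times\partial_jp_i)
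\]
and collect the terms of the sum in~\eqref{eq:Rn} face by face. On the face
$\xi_3=1$, with $(s,t)=(\xi_1,\xi_2)$, they come from $i=1$ and $i=2$ and equal
\[
-a_1\cdot\int_{-1}^1p\times p'\,dt+a_2\cdot\int_{-1}^1r\times r'\,ds
=-B_{K,S}+O_K.
\]
Here we used $|a_1-X_s(0,0)|+|a_2-X_t(0,0)|\le C\delta h_K$, and the fact that
$p$ and $r$ are bounded by $C|\hat v|_{1,\Kh}$ because they vanish for constant
$\hat v$. On the face $\xi_3=-1$ both the sign and the orientation of
$(\xi_1,\xi_2)$ are reversed, so the result is the same. The other faces follow
by cyclic permutation. Therefore
\[
\mathcal R(n)=\frac1{2k+1}\sum_{S\subset\partial K}B_{K,S}+O_K,
\]
and the face terms cancel in the sum over $K$.
\end{proof}

\begin{lemma}
\label{le:S2}
If $\Ph=\So_2$, then $|v|_1\le C|\nabla v|_h$ for all $v\in V_h$.
\end{lemma}

\begin{proof}
By~\eqref{eq:S2}, $\partial_i\hat v$ coincides at the Gauss points with
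$\partial_i\hat v_0+3\xi_ip_i\in\Qo_1$. If these values vanish, then this
polynomial is zero. Since $\partial_i\hat v_0$ and $p_i$ do not depend on
$\xi_i$, both are zero. Thus the Gauss values of the gradient define a norm on
$\So_2/\RE$, and we conclude by scaling.
\end{proof}

\begin{theorem}
\label{th:korn}
For elasticity, the inequality $|\nabla v|_h\le2|\E v|_h$ holds on $V_h$ in each
of the following cases:
\begin{enumerate}[(i)]
\item $d=2$, for all the spaces $\Ph$ and all regular meshes;
\item $d=3$, for all the spaces $\Ph$, if $\delta=0$;
\item $d=3$ and $\Ph=\So_2$, if $\delta\le\delta_0$, where $\delta_0>0$ depends
only on $\rho$.
\end{enumerate}
In these cases Theorems~\ref{th:error} and~\ref{th:spectral} apply. For
$\Ph=\So_2$ the stiffness matrix is positive definite and
\[
\|u-u_h\|_1\le C(h^2+\delta h)\|u\|_3.
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:kornid},
$|\nabla v|_h^2\le2|\E v|_h^2+2(\mathcal N(\nabla v),1)_h$. In cases (i) and
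(ii) the last term is zero by Proposition~\ref{pr:null}. In case (iii),
Proposition~\ref{pr:null} and Lemma~\ref{le:S2} bound it by
$C\delta|\nabla v|_h^2$, with $C$ depending only on $\rho$, and we choose
$\delta_0=1/(2C)$. The last statement follows from Lemma~\ref{le:S2},
\eqref{eq:e}, Lemma~\ref{le:interp} and the Poincar\'e inequality.
\end{proof}

Case (iii) does not require the distortion to tend to zero. Every regular
hexahedral mesh satisfies it after a number of uniform subdivisions that depends
only on $\rho$.

%=====================================================================
\section{Counterexamples on hexahedral meshes}
\label{sec:counter}

In this section $\Omega=(0,1)^3$, with coordinates $(x,y,z)$. The meshes are
obtained by moving the vertices of the Cartesian mesh of step $H=1/N$ by at most
$\alpha H$ in each coordinate, so that $h$ is comparable to $H$. The amplitude
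$\alpha>0$ is fixed and can be arbitrarily small. Constants may depend on
$\alpha$, but not on $N$. The letters $i,j,l$ now number the vertices, and the
cell $(i,j,l)$ is the one with vertices $(i,j,l),\dots,(i+1,j+1,l+1)$. In all
examples $f=0$, so the treatment of the load plays no role.

\subsection{The loss of one order}

\begin{example}
\label{ex:A}
Let $N$ be a multiple of $3$ and $0<\alpha\le1/(4k)$. Put $m_i=1$ if
$i\equiv1\pmod3$, and $m_i=0$ otherwise. The mesh $\mathcal A_N$ has the vertices
\[
H\,(i,\ j+\alpha m_im_j,\ l+\alpha m_im_l),\qquad0\le i,j,l\le N.
\]
The matrices $DF_K$ are triangular, with diagonal entries between
$(1-\alpha)H/2$ and $(1+\alpha)H/2$. Hence these are regular meshes of $\Omega$.
\end{example}

\begin{theorem}
\label{th:sharp}
Consider diffusion with $\Ph=\Qo_k$, $k\ge1$, on the meshes $\mathcal A_N$, and
let $u=\Real(x+\mathrm{i}y)^k$. Then
\[
\|\nabla u-\Pi\nabla u_h\|_0\ge cH^{k-1}.
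\]
\end{theorem}

\begin{proof}
The function $u$ is harmonic and $\sigma=\nabla u\in\Po_{k-1}^3$. By
Proposition~\ref{pr:dual}, $(\sigma,\nabla v)_h=(\sigma-R_h\sigma,\nabla v)_h$
for $v\in V_h$. We evaluate this quantity by means of~\eqref{eq:defect}.

Write $m_i':=m_{i+1}-m_i$, which equals $1,-1,0$ for $i\equiv0,1,2$,
respectively. On the cell $(i,j,l)$,
\[
\partial_1\partial_2F=\tfrac14H\alpha\,m_i'm_j'\,e_2,\qquad
\partial_1\partial_3F=\tfrac14H\alpha\,m_i'm_l'\,e_3,\qquad
\partial_2\partial_3F=0.
\]
Hence $t_2=t_3=0$ and
\[
t_1=\frac{k\alpha^2H^{k+1}}{2^{k+3}}\,(m_i')^2m_j'm_l'\,
\Real(1+\mathrm{i}\alpha\beta)^{k-1},
\]
where $\beta=\beta(\xi_2)$ satisfies $|\beta|\le1$. The last factor is at least
$\cos\frac14$. Thus $t_1\ge cH^{k+1}$ on the cells with
$i\equiv j\equiv l\equiv1$, which we call \emph{marked}, and $t_1=0$ on the cells
having an index congruent to $2$.

The polynomial $\omega$ has degree $k+1$, vanishes at $\pm1$ and is orthogonal
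to $\Po_{k-2}$. It is therefore a nonzero multiple of $(1-\xi^2)L_k'$. The
one-dimensional Gauss rule applied to $\omega g'$ gives zero for
$g\in\Po_{k-1}$, by exactness, and a number $\gamma_k\ne0$ for $g=L_k$. If $p_1$
denotes the coefficient of $L_k(\xi_1)$ in $\hat v$, we obtain
\[
(\sigma,\nabla v)_h=\frac{\gamma_k}2\sum_K\G(t_1p_1).
\]

For $k\ge2$, let $\hat v=\xi_1^{k-2}(1-\xi_1^2)(1-\xi_2^2)(1-\xi_3^2)$ on the
marked cells, and let $v=0$ elsewhere. For $k=1$, let $v$ be the sum of the
nodal basis functions of the vertices with $i\equiv j\equiv l\equiv2$. In both
cases only the $(N/3)^3$ marked cells contribute. On them $p_1$ is one fixed
polynomial, which has a strict constant sign at the Gauss points. Hence
\begin{equation}
\label{eq:lower}
|(\sigma,\nabla v)_h|\ge cH^{k-2},\qquad|\nabla v|_h\le CH^{-1}.
\end{equation}
Since $(\nabla u_h,\nabla v)_h=0$ and $\Pi\sigma=\sigma$, the result follows
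from~\eqref{eq:equiv}.
\end{proof}

\subsection{The uniform strain brick}

From now on $\Ph=\Qo_1$. In this case Theorem~\ref{th:sharp} expresses the
familiar fact that the midpoint rule fails the patch test on hexahedra. The
element of Flanagan and Belytschko~\cite{FB} corrects this by using the mean
values $\overline\nabla v$ and $\overline\E v$ of $\nabla v$ and $\E v$ on each
element. (On quadrilaterals the mean value and the midpoint value coincide.) The
method consists in finding $u_h\in I_hu+V_h$ such that
\begin{equation}
\label{eq:FB}
a^\kappa_h(u_h,v):=(\CC\overline\E u_h,\overline\E v)+\kappa\,s_h(u_h,v)=(f,v)
\qquad\forall v\in V_h.
\end{equation}
Here $\kappa\ge0$ is the hourglass parameter, and $s_h$ is any symmetric form on
the continuous mapped trilinear functions such that
\[
c\|\nabla v-\overline\nabla v\|_0^2\le s_h(v,v)
\le C\|\nabla v-\overline\nabla v\|_0^2.
\]
The patch test is satisfied for every $\kappa\ge0$, because
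$(\tau,\overline\nabla v)=(\tau,\nabla v)=0$ for constant $\tau$ and $v\in V_h$.

We first record what the standard argument gives.

\begin{proposition}
\label{pr:kappa}
For diffusion or elasticity, on any regular mesh and for $0<\kappa\le1$,
\[
\|\sigma-\CC\overline\E u_h\|_0\le Ch\kappa^{-1/2}\|u\|_2.
\]
\end{proposition}

\begin{proof}
Let $e:=u_h-I_hu$. By Korn's inequality,
\[
|e|_1^2\le2\|\E e\|_0^2\le
2\|\overline\E e\|_0^2+2\|\nabla e-\overline\nabla e\|_0^2
\le C\kappa^{-1}a_h^\kappa(e,e).
\]
On the other hand, by standard interpolation estimates,
\[
a_h^\kappa(e,e)=(\sigma-\CC\overline\E I_hu,\nabla e)-\kappa\,s_h(I_hu,e)
\le Ch\|u\|_2\,|e|_1.
\]
Hence $a^\kappa_h(e,e)^{1/2}\le Ch\kappa^{-1/2}\|u\|_2$, and the triangle
inequality completes the proof.
\end{proof}

The stresses thus converge whenever $\kappa/h^2\to\infty$. We show next that
this condition cannot be relaxed.

\begin{example}
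\label{ex:B}
Let $N$ be a multiple of $4$, $0<\alpha\le1/4$, and $s_l:=\sin(l\pi/2)$. The
mesh $\mathcal B_N$ has the vertices
\[
H\,(i,\ j,\ l+\alpha(-1)^{i+j}s_l),\qquad0\le i,j,l\le N.
\]
For a sequence $(b_l)$, let $b(\xi_3)$ be the affine function with $b(-1)=b_l$
and $b(1)=b_{l+1}$, and put $\bar b:=(b_l+b_{l+1})/2$, $\Delta b:=b_{l+1}-b_l$.
On the cell $(i,j,l)$, with $\chi:=(-1)^{i+j}$, the map $F$ is given by
\[
x=H\big(i+\tfrac{1+\xi_1}2\big),\quad y=H\big(j+\tfrac{1+\xi_2}2\big),\quad
z=H\big(l+\tfrac{1+\xi_3}2+\alpha\chi\xi_1\xi_2s(\xi_3)\big).
\]
We have $J=\frac18H^3(1+\alpha\chi\xi_1\xi_2\Delta s)$ and $|\Delta s|=1$. Hence
these are regular meshes of $\Omega$, and $|K|=H^3$. For scalar $v$, a change of
variables gives
\begin{equation}
\label{eq:meangrad}
\overline\nabla v|_K=\frac1{2H^2}\int_{\Kh}
\Big(\partial_1\hat v\,\partial_3z-\partial_3\hat v\,\partial_1z,\ \
\partial_2\hat v\,\partial_3z-\partial_3\hat v\,\partial_2z,\ \
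\tfrac H2\,\partial_3\hat v\Big).
\end{equation}
\end{example}

\begin{theorem}
\label{th:FB}
Let $u=x^2-z^2$ for diffusion, and $u=(x^2-\nu z^2)e_1$ with
$\nu=(\lambda_L+2\mu_L)/\mu_L$ for elasticity, so that $f=0$. Consider the meshes
$\mathcal B_N$, with parameters $0\le\kappa_N\le\Lambda H^2$ for some fixed
$\Lambda\ge0$. Then~\eqref{eq:FB} has a unique solution, and
\[
\limsup_{N\to\infty}\,(\CC\overline\E u_h,\overline\E u_h)<a(u,u).
\]
In particular, no subsequence of the stresses $\CC\overline\E u_h$ converges to
$\sigma$, even weakly in $L^2(\Omega)$.
\end{theorem}

\begin{proof}
We begin with uniqueness. Let $v$ be a scalar discrete function that vanishes on
$\partial\Omega$ and for which the third component of $\overline\nabla v$ is
zero. By~\eqref{eq:meangrad}, the sum of the four nodal values is the same on the
top and on the bottom face of each cell. Starting from $z=0$, we find that all
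these sums vanish. Starting from $x=0$ and $y=0$, we then find $v=0$. This proves
uniqueness for diffusion. For elasticity, if $\overline\E v=0$, we apply the
argument first to $v_3$, using the entry $(3,3)$. We then apply it to $v_1$ and
$v_2$, using the entries $(1,3)$ and $(2,3)$.

Next we construct a modulated hourglass mode. Let $g_l:=\cos(l\pi/2)$, and note
that $\bar s\,\Delta g=-1/2$ for every $l$. Fix a nonnegative, nonzero function
$A\in C_c^\infty(\Omega)$, and let $v_h$ be the scalar discrete function with
nodal values
\[
(-1)^{i+j}g_l\,A(Hi,Hj,Hl).
\]
We expand $A$ about the center of the unperturbed cell, and use that
$\xi_1^2=\xi_2^2=1$ at the vertices. This gives
\[
\hat v_h=\chi\xi_1\xi_2\,\psi(\xi_3)
+\tfrac H2\chi\,(A_x\,\xi_2+A_y\,\xi_1)\,g(\xi_3)+O(H^2),
\]
where $\psi$ is affine, the remainder is trilinear, and $A_x,A_y$ are evaluated
at that center. We insert this expansion in~\eqref{eq:meangrad}. The first term
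contributes nothing, since every monomial in the integrand is odd in $\xi_1$ or
in $\xi_2$. For $\hat v=\chi\xi_2g(\xi_3)$, the integral in~\eqref{eq:meangrad}
equals
\[
\big(-\tfrac43H\alpha\,\bar s\,\Delta g,\ 4H\chi\bar g,\ 0\big)
=\big(\tfrac23H\alpha,\ 4H\chi\bar g,\ 0\big).
\]
For $\hat v=\chi\xi_1g(\xi_3)$ the first two components are interchanged.
Therefore
\begin{equation}
\label{eq:mode}
\overline\nabla v_h=\frac\alpha6\,(A_x,A_y,0)+\chi\bar g\,(A_y,A_x,0)+O(H).
\end{equation}
Since $\chi$ alternates between neighboring cells of a layer, which have equal
volume, $\overline\nabla v_h$ is bounded and converges weakly to
$\frac\alpha6(A_x,A_y,0)$. Moreover, $\kappa_Ns_h(v_h,v_h)\le C\Lambda$.

As $f=0$, the solution $u_h$ minimizes $a_h^\kappa(w,w)$ over $I_hu+V_h$. We
compare it with $w=I_hu+tv_h$, $t>0$, where $v_h$ is replaced by $v_he_1$ for
elasticity. We have $\CC\overline\E I_hu\to\sigma$ strongly and
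$s_h(I_hu,I_hu)\le CH^2$. The first row of $\sigma$ has the form
$(2bx,0,\ast)$, with $b=1$ for diffusion and $b=\lambda_L+2\mu_L$ for
elasticity. Using~\eqref{eq:mode} and $\int_\Omega xA_x=-\int_\Omega A$, we
obtain
\[
\limsup_{N\to\infty}a_h^\kappa(u_h,u_h)\le
a(u,u)-\frac{2\alpha b}3\,t\int_\Omega A+C(1+\Lambda)\,t^2.
\]
For small $t$ the right hand side is less than $a(u,u)$. The last statement
follows from the weak lower semicontinuity of
$\tau\mapsto(\CC^{-1}\tau,\tau)$.
\end{proof}

\begin{remark}
On $\mathcal B_N$ all second derivatives of $F_K$ are parallel to $e_3$, so that
$\theta=0$. Moreover $DF_K(0)=\frac H2I$. Hence the stiffness matrix of the
midpoint rule is that of the Cartesian mesh, and the DKI holds by
Theorem~\ref{th:korn}(ii). By Theorem~\ref{th:error}, the midpoint rule converges
with order one, in diffusion and in elasticity, on the very meshes on which its
correction by Flanagan and Belytschko fails.
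\end{remark}

\subsection{Other one-point bricks}

One may ask whether a different formula for the element gradient does better.
Consider the diffusion stiffness $\sum_KM_K\,G_Ku\cdot G_Kv$, with weights
$M_K>0$ and vectors $G_Kv\in\RE^3$. We call it a \emph{one-point brick of
polynomial type} if the following conditions hold for all elements close to a
cube.
\begin{itemize}
\item $G_Kv=\nabla v$ for every affine function $v$.
\item $M_KG_Kv=\sum_{a,b,c}T_{abc}\,v(x_a)\,x_b\times x_c$, where $x_a$ are the
eight vertices of $K$ and the coefficients $T_{abc}$ do not depend on $K$.
\item $T$ changes sign under the reflections of $\Kh$. This expresses that the
element is unaffected by renumbering and by taking mirror images.
\end{itemize}
Both the midpoint rule, with $M_K=8J_K(0)$, and the uniform strain brick, with
$M_K=|K|$, are of this type.

\begin{corollary}
\label{co:nogo}
For every one-point brick of polynomial type there are a sequence of regular
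meshes of the cube and a harmonic polynomial $u$ of degree at most two for which
the discrete gradients do not converge to $\nabla u$ in $L^2(\Omega)$.
\end{corollary}

\begin{proof}
We regard $T$ as a trilinear form on $\Qo_1$, and we may assume that it is
antisymmetric in its last two arguments. For $v=x$ the second component of
$G_Kv$ vanishes, so that $T(\hat x,\hat z,\hat x)=0$ for an open set of pairs
$\hat x,\hat z\in\Qo_1$. Hence $T$ is alternating. The choice $v=1$ gives
$T(1,\cdot,\cdot)=0$.

By the reflections $\xi_r\mapsto-\xi_r$, the form $T$ vanishes on a triple of
monomials unless their product is odd in each variable. This leaves
$\{\xi_1,\xi_2,\xi_3\}$, together with $\{\xi_1,\xi_1\xi_2,\xi_1\xi_3\}$ and its
two cyclic permutations. The values on the last three triples are related by
symmetry, so the admissible forms span a space of dimension at most two. The
form $T^{\rm mid}$ of the midpoint rule vanishes on these three triples, while
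the form $T^{\rm mean}$ of the uniform strain brick does not. Therefore
$T=b_0T^{\rm mid}+b_1T^{\rm mean}$, and $b_0+b_1>0$ because $M_K>0$ on a cube.

If $b_0=0$, we apply Theorem~\ref{th:FB} with $\kappa_N=0$. If $b_0\ne0$, we take
$u=x$ on $\mathcal A_N$, with $\alpha$ so small that $M_K$ is comparable to
$H^3$. For the test function $v$ in~\eqref{eq:lower}, with $k=1$, any discrete
solution satisfies
\[
\Big|\sum_KM_K(\nabla u-G_Ku_h)\cdot G_Kv\Big|
=|b_0\,(\nabla u,\nabla v)_h|\ge cH^{-1}.
\]
Since $|G_Kv|\le CH^{-1}$, the $L^2$ error is bounded from below.
\end{proof}

%=====================================================================
\section{Conclusion}

We have determined the order of convergence of Gauss underintegration for
diffusion on general regular meshes, and have shown that the method is
spectrally correct when this order is positive. The same theory covers plane
elasticity and the $20$-node brick on meshes of small, fixed distortion. The
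lowest order in three dimensions is a true exception: no one-point brick of
polynomial type converges on all regular meshes, and the uniform strain brick
needs an hourglass parameter much larger than $h^2$.

We have not proved the discrete Korn inequality for the $20$-node brick with
$\delta>\delta_0$, nor for the spaces $\Qo_k$ on general non-affine hexahedra.
Traction boundary conditions and the incompressible limit have not been
considered.

\end{document}
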